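\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathbf{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\h}{\mathsf{h}_N^\lambda}

\begin{document}

\title[Finite Gaussian Gabor frames without counting zeros]{Gaussian Gabor frames in finite dimensions\\ without counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 33E05}
\keywords{finite Gabor frames, periodized Gaussian, flat torus, full spark}

\begin{abstract}
Abreu, Balazs, Holighaus, Luef and Speckbacher determined which sets of time-frequency shifts of a periodized Gaussian are frames for $\C^N$, both on the finite grid and on the whole flat torus. We give a self-contained proof of both results in about a page. Earlier proofs obtain necessity by constructing a signal with $N$ prescribed zeros, and sufficiency by counting zeros with contour integrals. We show that the construction alone gives both directions: applied after moving one sampling point at a time, it produces a dual basis. The construction itself amounts to multiplying out one infinite product, and no theorem of complex analysis is needed.
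\end{abstract}

\maketitle

\section{Introduction}

The \emph{discrete Gabor transform} (DGT) of a signal $\f\in\C^N$ with window $\mathsf{g}\in\C^N$ is
\[
\V_{\mathsf{g}}\f[j,l]=\sum_{n=0}^{N-1}\f[n]\,\overline{\mathsf{g}[n-j]}\,e^{-2\pi i ln/N},\qquad j,l\in\{0,\dots,N-1\},
\]
where vectors are identified with $N$-periodic sequences on $\Z$. A basic question is which subsets of these $N^2$ coefficients determine $\f$, or equivalently, give rise to a frame. For the sampled and periodized Gaussian, Abreu, Balazs, Holighaus, Luef and Speckbacher \cite{ABHLS} found the complete answer. Any $N+1$ coefficients suffice, and $N$ coefficients suffice unless their indices satisfy one congruence, which cannot hold for odd $N$. This is a finite counterpart of the density theorem of Lyubarskii \cite{Lyu} and Seip and Wallst\'en \cite{SW}.

The proof in \cite{ABHLS} extends the DGT to a short-time Fourier transform (STFT) on a flat torus, and identifies its range with a space of quasiperiodic entire functions. Two contour integrations, inspired by Leboeuf and Voros \cite{LV}, give the number and the sum of the zeros of each such function, and hence sufficiency. Necessity comes from a product of Jacobi theta functions with prescribed zeros. Testorf \cite{Tes} gave a second proof, which also covers complex dilations. It uses the Appell--Humbert theorem, the theorem of the square and the dimension formula for spaces of theta functions. As he points out, its sufficiency part still depends on contour integrals, through Rouch\'e's theorem. The result could also be derived from the elliptic Vandermonde determinant \cite[Proposition~3.4]{RS}, recently applied to Gabor frames in \cite{LST}, or from interpolation by theta functions \cite[Proposition~1.6.1]{Ros}. These two facts are proved by factoring an arbitrary theta function, or by dividing out its zeros and applying a Liouville-type lemma.

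All these approaches analyze the zeros of an \emph{arbitrary} function in the range of the transform. In this paper we omit that step. We only construct particular signals with prescribed zeros. Among them are $N$ signals whose samples form an invertible diagonal matrix, and since the signal space is $\C^N$, this proves the frame property.

The ingredients are classical. The existence of signals with prescribed zeros is one half of Abel's theorem for a torus, and versions of it give the necessity parts of \cite{ABHLS} and \cite{Tes}. We prove it by the comparison of coefficients that opens the standard proof of Jacobi's triple product identity. The transforms of our $N$ signals are the Lagrange interpolation functions in Rosengren's notes \cite[Section~1.6]{Ros}, which contain the closest earlier argument; see also Exercise~1.6.5 there for the Laurent series description of such functions. Our contribution is the observation that this half of Abel's theorem already implies the whole frame theorem, so that nothing has to be counted, divided or factored.

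\section{Overview}

Fix an integer $N\ge1$ and $\lambda>0$. We write $h_0^\lambda(t)=e^{-\pi\lambda t^2}$ for the dilated Gaussian and
\[
\h[n]=\sum_{p\in\Z}h_0^\lambda\Big(\frac nN+p\Big)
\]
for its sampled periodization. Our goal is the following result, which is \cite[Theorem~3]{ABHLS}.

\begin{theorem}\label{thm:main}
Let $(j_1,l_1),\dots,(j_K,l_K)$ be distinct elements of $\{0,\dots,N-1\}^2$. The following are equivalent:
\begin{enumerate}
\item[1)] There are $A,B>0$ such that
\[
A\|\f\|^2\le\sum_{k=1}^K\big|\V_{\h}\f[j_k,l_k]\big|^2\le B\|\f\|^2\qquad\text{for all }\f\in\C^N.
\]
\item[2)] One of the following holds:
\begin{enumerate}
\item[(i)] $N+1\le K\le N^2$;
\item[(ii)] $K=N$ is odd;
\item[(iii)] $K=N$ is even and $\sum_{k=1}^N(j_k,l_k)\notin N\Z\times N\Z$.
\end{enumerate}
\end{enumerate}
\end{theorem}

As in \cite{ABHLS}, we prove a stronger statement that allows sampling off the grid. For $\f\in\C^N$ and $z=(x,\xi)\in\R^2$, define
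\begin{equation}\label{eq:stft}
\V\f(z)=\sum_{m\in\Z}\f[m]\,h_0^\lambda\Big(\frac mN-x\Big)\,e^{-2\pi i\xi m/N}.
\end{equation}
This is the STFT, with window $h_0^\lambda$, of the distribution $\sum_m\f[m]\delta_{m/N}$. These distributions form the space $S_N$ of \cite{ABHLS}, normed by $\|\f\|$, but we need only the series \eqref{eq:stft}. Writing $m=n+Np$ with $0\le n<N$ and $p\in\Z$ gives
\begin{equation}\label{eq:grid}
\V\f(j/N,l)=\V_{\h}\f[j,l],\qquad j,l\in\{0,\dots,N-1\}.
\end{equation}
We put
\[
\Lambda=\Z\times N\Z,\qquad z_0=\Big(\frac12,\frac N2\Big),
\]
and represent points of the flat torus $\R^2/\Lambda$ by points of $\R^2$.

Besides linear algebra, we use two elementary facts. First, if $\sum|a_n|<\infty$, then $\prod(1+a_n)$ vanishes only when one of its factors does, and it can be multiplied out into an absolutely convergent series. Second, an absolutely convergent Laurent series on $\C\setminus\{0\}$ determines its coefficients, since they are its Fourier coefficients on the unit circle.

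Section~\ref{sec:zeros} constructs signals with prescribed zeros. Section~\ref{sec:frames} deduces the sampling theorem on the torus and Theorem~\ref{thm:main}.

\section{Signals with prescribed zeros}\label{sec:zeros}

\begin{lemma}\label{lem:zeros}
Let $z_1,\dots,z_N\in\R^2$, with repetitions allowed, satisfy $z_1+\dots+z_N\in Nz_0+\Lambda$. Then there is $\f\in\C^N$ such that the zero set of $\V\f$ is exactly $\{z_1,\dots,z_N\}+\Lambda$.
\end{lemma}

\begin{proof}
After moving $z_1$ by an element of $\Lambda$, we may assume that $z_1+\dots+z_N=Nz_0$. Put
\[
q=e^{-\pi\lambda/N^2},\qquad r=q^N,\qquad w(x,\xi)=e^{2\pi(\lambda x-i\xi)/N}.
\]
Then $w(z+z')=w(z)w(z')$ and $w(z_0)=-1/r$. Moreover, $w(z)\in r^{2\Z}$ if and only if $z\in\Lambda$. Expanding the square in the Gaussian turns \eqref{eq:stft} into
\begin{equation}\label{eq:laurent}
\V\f(z)=e^{-\pi\lambda x^2}\sum_{m\in\Z}\f[m]\,q^{m^2}w(z)^m .
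\end{equation}

For $\zeta\in\C\setminus\{0\}$, let
\[
\theta(\zeta)=\prod_{n=0}^\infty\big(1-r^{2n}\zeta\big)\big(1-r^{2n+2}/\zeta\big),
\qquad
P(\zeta)=\prod_{k=1}^N\theta\big(\zeta/w(z_k)\big).
\]
Since $0<r<1$, the products converge absolutely, and $\theta$ vanishes exactly on $r^{2\Z}$. Thus $P(w(z))=0$ if and only if $z\in\{z_1,\dots,z_N\}+\Lambda$.

Replacing $\zeta$ by $r^2\zeta$ in $\theta$ trades the factor $1-\zeta$ for $1-1/\zeta$, so $\theta(r^2\zeta)=-\theta(\zeta)/\zeta$. As $w(z_1)\cdots w(z_N)=w(z_0)^N=(-1/r)^N$, it follows that
\[
P(r^2\zeta)=(r\zeta)^{-N}P(\zeta).
\]
Multiply out $P(\zeta)=\sum_{m\in\Z}c_m\zeta^m$ and compare the coefficients of $\zeta^m$ in this identity. The result is
\[
c_{m+N}=r^{2m+N}c_m=q^{(m+N)^2-m^2}c_m .
\]
Hence $\f[m]:=q^{-m^2}c_m$ is $N$-periodic, and \eqref{eq:laurent} gives $\V\f(z)=e^{-\pi\lambda x^2}P(w(z))$.
\end{proof}

\section{Sampling on the torus and finite Gabor frames}\label{sec:frames}

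The next result is the sampling theorem on the torus from \cite[Section~5]{ABHLS}.

\begin{theorem}\label{thm:torus}
Let $z_1,\dots,z_K\in\R^2$ be distinct modulo $\Lambda$. The following are equivalent:
\begin{enumerate}
\item[1)] There are $A,B>0$ such that
\[
A\|\f\|^2\le\sum_{k=1}^K|\V\f(z_k)|^2\le B\|\f\|^2\qquad\text{for all }\f\in\C^N.
\]
\item[2)] Either $K\ge N+1$, or $K=N$ and $z_1+\dots+z_N\notin Nz_0+\Lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
In finite dimensions, 1) holds if and only if the linear map
\[
\mathbf{E}\colon\C^N\to\C^K,\qquad \mathbf{E}\f=\big(\V\f(z_k)\big)_{k=1}^K,
\]
is injective. This is impossible for $K<N$.

Let $K=N$ and put $s=Nz_0-(z_1+\dots+z_N)$. If $s\in\Lambda$, then Lemma~\ref{lem:zeros} gives $\f$ with $\mathbf{E}\f=0$. Here $\f\neq0$, because the zero set of $\V\f$ is discrete. So $\mathbf{E}$ is not injective.

If $s\notin\Lambda$, then for each $j$ we apply Lemma~\ref{lem:zeros} to the points
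\[
z_1,\ \dots,\ z_{j-1},\ z_j+s,\ z_{j+1},\ \dots,\ z_N,
\]
whose sum is $Nz_0$, and call the resulting signal $\f_j$. Each $z_k$ with $k\ne j$ is on this list, while $z_j$ is not congruent modulo $\Lambda$ to any point on it. Therefore $\mathbf{E}\f_j$ is a nonzero multiple of the $j$-th unit vector. So $\mathbf{E}\colon\C^N\to\C^N$ is surjective, and hence injective.

Finally, let $K\ge N+1$. The sums $z_1+\dots+z_{N-1}+z_N$ and $z_1+\dots+z_{N-1}+z_{N+1}$ differ modulo $\Lambda$, so at least one of them lies outside $Nz_0+\Lambda$. By the previous case, the samples at the corresponding $N$ points already determine $\f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:grid}, we may apply Theorem~\ref{thm:torus} to the points $z_k=(j_k/N,l_k)$, which are distinct modulo $\Lambda$. The bound $K\le N^2$ is automatic. For $K=N$, the frame property fails exactly when both integers $\sum_kj_k$ and $\sum_kl_k$ lie in $N^2/2+N\Z$. This set contains no integer if $N$ is odd, and it equals $N\Z$ if $N$ is even.
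\end{proof}

\begin{remark}
In \cite{ABHLS}, condition (iii) is written with $N\mathbb{N}\times N\mathbb{N}$. This is the same condition, whether or not $0\in\mathbb{N}$. Indeed, if one coordinate sum of $N$ distinct pairs is $0$, then the other is $N(N-1)/2$, which is not a multiple of $N$ for even $N$.
\end{remark}

\begin{remark}
The proof also covers the complex dilations of \cite{Tes}. If $\operatorname{Re}\lambda>0$, replace $\lambda$ by $\bar\lambda$ from \eqref{eq:stft} onwards, keeping the window $\h$ unchanged. Then $0<|r|<1$. The equation $w(x,\xi)=r^{2n}$ means that $\bar\lambda(x+n)-i\xi\in iN\Z$, which is still equivalent to $x=-n$ and $\xi\in N\Z$. Nothing else changes.
\end{remark}

For odd $N$, Theorem~\ref{thm:main} says that $\h$ generates a full spark Gabor frame. In every case in which $N$ points give a frame, the proof also supplies the dual basis, in the form of the reconstruction formula
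\[
\f=\sum_{k=1}^N\frac{\V\f(z_k)}{\V\f_k(z_k)}\,\f_k .
\]
Finally, the information on zeros that drives the earlier proofs is now a consequence. By Theorem~\ref{thm:torus}, the STFT of a nonzero signal has at most $N$ distinct zeros modulo $\Lambda$, and if it has $N$, their sum lies in $Nz_0+\Lambda$. The exact count with multiplicities in \cite{ABHLS} is of independent interest, but the frame theorems do not require it.

\begin{thebibliography}{9}

\bibitem{ABHLS}
L.~D. Abreu, P.~Balazs, N.~Holighaus, F.~Luef, and M.~Speckbacher.
\newblock Time-frequency analysis on flat tori and Gabor frames in finite dimensions.
\newblock {\em Appl. Comput. Harmon. Anal.}, 69:101622, 2024. Numbering as in arXiv:2209.04191.

\bibitem{LV}
P.~Leboeuf and A.~Voros.
\newblock Chaos-revealing multiplicative representation of quantum eigenstates.
\newblock {\em J. Phys. A}, 23(10):1765--1774, 1990.

\bibitem{LST}
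L.~Liehr, I.~Shafkulovska, and M.~A. Taylor.
\newblock Derivatives of theta functions and a problem of Lyubarskii and Nes.
\newblock arXiv:2609.27846, 2026.

\bibitem{Lyu}
Y.~I. Lyubarskii.
\newblock Frames in the Bargmann space of entire functions.
\newblock In {\em Entire and Subharmonic Functions}, volume~11 of {\em Adv. Soviet Math.}, pages 167--180. Amer. Math. Soc., 1992.

\bibitem{Ros}
H.~Rosengren.
\newblock Elliptic hypergeometric functions.
\newblock Lectures at OPSF-S6, arXiv:1608.06161, 2016.

\bibitem{RS}
H.~Rosengren and M.~Schlosser.
\newblock Elliptic determinant evaluations and the Macdonald identities for affine root systems.
\newblock {\em Compos. Math.}, 142:937--961, 2006.

\bibitem{SW}
K.~Seip and R.~Wallst\'en.
\newblock Density theorems for sampling and interpolation in the Bargmann-Fock space. II.
\newblock {\em J. Reine Angew. Math.}, 429:107--113, 1992.

\bibitem{Tes}
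J.~Testorf.
\newblock A complex geometric approach to the discrete Gabor transform and localization operators on the flat torus.
\newblock arXiv:2410.15170, 2024.

\end{thebibliography}

\end{document}
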